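\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[scale=0.78]{geometry}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{assum}{Assumption}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{exam}{Example}
\newtheorem{rmk}{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Monotone Equilibrium, Properness and the Order of Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
He, Sun and Xu (2025) prove that increasing differences and supermodularity yield a perfect monotone equilibrium in a Bayesian game. We show that the same hypotheses yield a weakly proper monotone equilibrium, on any compact lattice of actions. With totally ordered actions the equilibrium can be chosen proper, and an ordinal hypothesis is enough. With such actions we also show that Athey's single crossing condition alone gives an admissible monotone equilibrium (limit admissible if there are infinitely many actions). For finite action sets, total order is necessary for both of these guarantees. Applications include multi-unit auctions and log-supermodular games.
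\end{abstract}

\tableofcontents

\section{Introduction}

Applied work on Bayesian games usually looks for equilibria in which higher types take higher actions. Athey (2001), McAdams (2003) and Reny (2011) obtain such equilibria from two ordinal conditions, single crossing and quasi-supermodularity. He, Sun and Xu (2025), henceforth HSX, show that under these conditions every monotone equilibrium may use weakly dominated actions. Their main theorem states that the cardinal versions of the conditions, increasing differences and supermodularity, give a monotone equilibrium that is perfect in the sense of Selten (1975).

Perfection allows a serious mistake to be more likely than a minor one. Take a first-price auction with bids in $\{0,1,2,3\}$, fair tie-breaking, and independent private values $v_1\sim U[0,3]$ and $v_2\sim U[9,10]$. Let bidder~2 always bid $3$. Let bidder~1 bid $0$ if $v_1<2$ and $2$ otherwise. This monotone equilibrium is perfect: it is supported by trembles of bidder~2 to the bids $0,1,2$ with probabilities $\eps^2,\eps^3,\eps$. Yet bidder~2's payoffs from her four bids are
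\[
\tfrac13v_2<\tfrac23(v_2-1)<\tfrac56(v_2-2)<v_2-3 .
\]
If she errs to $1$ far more often than to $0$, as these payoffs suggest, then each type $v_1\in(1,2)$ prefers to bid $1$. Myerson's (1978) properness therefore rejects the equilibrium. So does van Damme's (1991) weak properness, which ranks two mistakes only if their payoffs differ in the limit.

Can the equilibrium of HSX be chosen to pass these tests? Their trembles do not depend on the type, so a perturbed monotone strategy is a lottery over monotone strategies, and the hypotheses still apply to it. Trembles that respond to payoffs need not have this form. They can destroy the monotonicity of the opponents' best responses.

We prove four theorems. Theorem~\ref{thm-weak} strengthens the conclusion of HSX from perfect to weakly proper, with no additional hypothesis. Theorem~\ref{thm-proper} gives a proper monotone equilibrium when actions are totally ordered, under a weaker, ordinal hypothesis. Theorem~\ref{thm-adm} returns to the question that motivates HSX, whether the classical existence theorems can deliver admissibility. Their counterexample to admissibility has two-dimensional actions. For Athey's one-dimensional actions, we show that the answer is yes. Theorem~\ref{thm-iff} shows that the guarantees obtained for chains fail on every finite lattice that is not a chain.

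For finite action sets, the table gives the strongest property that a monotone equilibrium can be guaranteed to have, on the scale: equilibrium, admissible, perfect, weakly proper, proper. The entries in bold are proved here.

\begin{center}\small
\begin{tabular}{l|c|c}
Hypothesis on interim payoffs & Chains & All lattices\\ \hline
Cardinal, against monotone strategies (HSX) & \textbf{proper} & \textbf{weakly proper}\\
Ordinal, against lotteries over monotone strategies & \textbf{proper} & \textbf{perfect}\\
Ordinal, against monotone strategies (Athey, McAdams) & \textbf{admissible} & equilibrium
\end{tabular}
\end{center}

No entry can be moved up the scale. For the first two rows this follows from Theorem~\ref{thm-iff}, and for the last row from Examples~1 and~2 of HSX.

The closest earlier work is HSX, whose model we adopt. Perfect equilibria of Bayesian games, without monotonicity, are studied by Bajoori, Flesch and Vermeulen (2016) and Carbonell-Nicolau (2021). Kultti and Salonen (1997) and Carbonell-Nicolau and McLean (2015) study refinements in games with strategic complementarities; our theorems assume no complementarity between different players' actions. Our treatment of infinite action sets through finite partitions is modeled on Simon and Stinchcombe (1995).

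The proofs draw on several known ideas. The compactness and contraction arguments for monotone functions are due to Reny (2011); Meneghel and Tourky (2019) extend his method in another direction. Trembles determined by payoff ranks come from Myerson (1978) and Kohlberg and Mertens (1986). Exponential trembles resemble the logit rule of McKelvey and Palfrey (1995), which is stochastically monotone for supermodular payoffs on finite distributive lattices by the inequality of Holley (1974). We give a different construction, which needs neither finiteness nor distributivity. The link between lexicographic choice and admissibility is developed by Blume, Brandenburger and Dekel (1991).

Section~\ref{sec-model} sets out the model, Section~\ref{sec-results} states the theorems, and Section~\ref{sec-app} applies them. Section~\ref{sec-concl} concludes. The proofs are in the appendix.

\section{Bayesian Games}\label{sec-model}

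By a \emph{compact lattice} we mean a compact metric space that is a lattice under a closed partial order. We write $\cM(X)$ for the Borel probability measures on $X$ with the weak topology, and $\delta_x$ for a Dirac measure. ``Increasing'' means weakly increasing. A game has players $i=1,\dots,n$, with $n\ge2$, and the following data.

\begin{itemize}
\item The action set $A_i$ is a compact lattice. It is \emph{scalar} if it is a compact subset of $\bR$ with the usual order. We identify finite chains with scalar sets.
\item The type space $(T_i,\cT_i,\lambda_i)$ is a complete atomless probability space, with a partial order whose graph lies in $\cT_i\otimes\cT_i$. There is a countable $T_i^0\subseteq T_i$ such that each set of positive measure contains types $t,t'$ with $t\ge s\ge t'$ for some $s\in T_i^0$. A cube with the product order and a density is an example.
\item The prior $\lambda$ has marginals $\lambda_i$. We fix regular conditional probabilities $\lambda_{-i}(\cdot|t_i)$.
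\item The payoff $u_i(a,t)$ is jointly measurable and continuous in $a$, and $|u_i|\le M$.
\end{itemize}

This is the general model of HSX, taken from Reny (2011), with one requirement removed: we do not ask that $A_i$ be convex or that its lattice operations be continuous.

A pure strategy is a measurable map $T_i\to A_i$, and a mixed strategy is a measurable map $\sigma_i\colon T_i\to\cM(A_i)$. The latter is \emph{completely mixed} if every $\sigma_i(t_i)$ has full support. Interim payoffs are
\[
V_i(a_i,t_i;\sigma_{-i})=\int_{T_{-i}}\int_{A_{-i}}u_i(a,t)\bigotimes_{j\ne i}\sigma_j(t_j,\mathrm{d}a_j)\,\lambda_{-i}(\mathrm{d}t_{-i}|t_i),
\]
and $\mathrm{BR}_i(t_i,\sigma_{-i})$ is the set of maximizers in $a_i$. Let $\cF_i$ be the set of increasing pure strategies, called \emph{monotone}. A \emph{monotone equilibrium} is a profile $g\in\cF=\prod_i\cF_i$ with $g_i(t_i)\in\mathrm{BR}_i(t_i,g_{-i})$ for every $i$ and almost all $t_i$.

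A mixed strategy $\sigma_i$ is a \emph{monotone mixture} if there are a probability space $\Omega$ and a jointly measurable $G\colon\Omega\times T_i\to A_i$, increasing in $t_i$, such that $G(\cdot,t_i)$ has distribution $\sigma_i(t_i)$ for every $t_i$. Type-independent strategies are monotone mixtures, and so are convex combinations of monotone mixtures.

\begin{defn}
Let $h\colon A_i\times T_i\to\bR$.
\begin{enumerate}
\item It has increasing differences if $h(\cdot,t')-h(\cdot,t)$ is increasing whenever $t'\ge t$. It is supermodular if $h(a\vee a',t)+h(a\wedge a',t)\ge h(a,t)+h(a',t)$ always holds.
\item It is single crossing if, for $a'>a$ and $t'>t$,
\[
h(a',t)\ge(>)\,h(a,t)\ \Longrightarrow\ h(a',t')\ge(>)\,h(a,t').
\]
It is quasi-supermodular if, for all $a,a',t$,
\[
h(a,t)\ge(>)\,h(a\wedge a',t)\ \Longrightarrow\ h(a\vee a',t)\ge(>)\,h(a',t).
\]
The weak versions of these two conditions keep only the weak inequalities.
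\end{enumerate}
\end{defn}

The following hypotheses correspond to the three rows of the table.

\begin{assum}\label{as-card}
For every $i$ and $g_{-i}\in\cF_{-i}$, the function $V_i(\cdot,\cdot;g_{-i})$ has increasing differences and is supermodular.
\end{assum}

\begin{assum}\label{as-mix}
For every $i$ and every profile $\sigma_{-i}$ of monotone mixtures, the function $V_i(\cdot,\cdot;\sigma_{-i})$ is weakly single crossing and weakly quasi-supermodular.
\end{assum}

\begin{assum}\label{as-ord}
For every $i$ and $g_{-i}\in\cF_{-i}$, the function $V_i(\cdot,\cdot;g_{-i})$ is single crossing and quasi-supermodular.
\end{assum}

Assumption~\ref{as-card} is the hypothesis of HSX, Theorems~1 and~2. By Fubini's theorem its inequalities also hold against monotone mixtures, so it implies the other two assumptions. For scalar actions, supermodularity and quasi-supermodularity hold automatically. Quah and Strulovici (2012) and Kartik, Lee and Rappoport (2024) study when single crossing survives mixing.

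\section{Main Results}\label{sec-results}

\subsection{Proper monotone equilibrium}

A \emph{partition profile} $\cP$ specifies a finite partition $\cP_i$ of each $A_i$ into nonempty Borel sets.

\begin{defn}\label{def-eps}
Let $0<\eps<1$ and $\eta\ge0$. A completely mixed profile $\sigma$ is $\eps$-perfect if $\sigma_i(t_i,\mathrm{BR}_i(t_i,\sigma_{-i}))\ge1-\eps$ for every $i$ and almost all $t_i$. It is $(\eps,\eta)$-proper relative to $\cP$ if, in addition, for every $i$, almost all $t_i$ and all $R,R'\in\cP_i$, we have $\sigma_i(t_i,R)\le\eps\,\sigma_i(t_i,R')$ whenever
\begin{equation}\label{eq-worse}
V_i(a,t_i;\sigma_{-i})+\eta<V_i(a',t_i;\sigma_{-i})\quad\text{for all }a\in R,\ a'\in R'.
\end{equation}
\end{defn}

We write $\sigma^k\to g$ if $\sigma_i^k(t_i)\to\delta_{g_i(t_i)}$ for every $i$ and almost all $t_i$.

\begin{defn}\label{def-proper}
A pure strategy profile $g$ is
\begin{enumerate}
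\item perfect if $\sigma^k\to g$ for some $\eps_k$-perfect profiles $\sigma^k$ with $\eps_k\to0$;
\item weakly proper if, for every $\cP$, we have $\sigma^k\to g$ for some profiles $\sigma^k$ that are $(\eps_k,\eta_k)$-proper relative to $\cP$, with $\eps_k\to0$ and $\eta_k\to0$;
\item proper if the previous condition can be met with $\eta_k=0$ for all $k$.
\end{enumerate}
\end{defn}

With finite action sets, only the partition into singletons needs to be considered. The case $\eta=0$ is then Myerson's condition, imposed on almost all types with a common $\eps$. In a finite game of complete information, a vanishing tolerance $\eta_k$ amounts to comparing payoffs at the limit, which is van Damme's condition.

An action $a$ is \emph{weakly dominated} at $t_i$ if some $\mu\in\cM(A_i)$ satisfies
\[
\int V_i(a',t_i;\sigma_{-i})\,\mu(\mathrm{d}a')\ge V_i(a,t_i;\sigma_{-i})
\]
for all mixed $\sigma_{-i}$, strictly for at least one. A profile is \emph{admissible} if almost every type takes an undominated action. It is \emph{limit admissible} if almost every type takes an action in the closure of her undominated actions.

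\begin{prop}\label{prop-basic}
Proper profiles are weakly proper, and weakly proper profiles are perfect. A perfect profile is a Bayesian Nash equilibrium and is perfect in the sense of HSX. With finite action sets it is admissible.
\end{prop}

\subsection{Bayesian games with lattices of actions}

The natural conjecture is that Assumption~\ref{as-card} yields a proper monotone equilibrium. It is false.

\begin{exam}\label{ex-main}
Player~1 decides which of two costly tasks to perform. Her action is $y\in\{0,1\}^2$ and her payoff is $-c_1y_1-c_2y_2$. Her type $t_1=(1-c_1,1-c_2)$ is uniform on $[0,1]^2$. Put
\[
Z_1=\{c_1<c_2<2c_1\},\qquad Z_2=\{c_2<c_1<2c_2\},
\]
\[
w_1=2\cdot\one_{Z_2}-\one_{Z_1},\qquad w_2=2\cdot\one_{Z_1}-\one_{Z_2}.
\]
Player~2 has an independent uniform type $t_2\in[0,1]$. He chooses $a_2\in\{0,1\}$ and receives $a_2(t_2-\frac12)(w_1y_1+w_2y_2)$.

The expectation of $w_1y_1+w_2y_2$ is nonnegative under every monotone strategy of player~1, so player~2 has increasing differences. Under proper trembles, however, player~1 errs mostly by performing only the cheaper task. This makes the expectation negative. Player~2 then chooses $1$ at low types and $0$ at high types.
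\end{exam}

\begin{claim}\label{cl-ex}
Example~\ref{ex-main} satisfies Assumption~\ref{as-card} and has no proper monotone equilibrium.
\end{claim}

The trouble is that two incomparable mistakes can exchange ranks infinitely often as the type rises. Our first theorem shows that an arbitrarily small payoff tolerance removes the obstruction.

\begin{thm}\label{thm-weak}
Under Assumption~\ref{as-card}, there exists a weakly proper monotone equilibrium.
\end{thm}

By Proposition~\ref{prop-basic}, this contains Theorems~1 and~2 of HSX. The auction in the introduction shows that weak properness is a strict refinement within their class of games. The theorem follows from a quantitative statement about the loss
\[
\ell_i(a,t_i)=\max_{a'\in A_i}V_i(a',t_i;\sigma_{-i})-V_i(a,t_i;\sigma_{-i}).
\]

\begin{prop}\label{prop-exp}
Suppose Assumption~\ref{as-card} holds. Let $0<\eps<1$ and $\kappa>0$, and let $\nu_i$ be a strictly positive probability on a countable dense set $S_i\subseteq A_i$. There are $b\in\cF$ and a completely mixed profile $\sigma$ such that, for every $i$ and almost all $t_i$,
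\begin{enumerate}
\item $b_i(t_i)\in\mathrm{BR}_i(t_i,\sigma_{-i})$ and $\sigma_i(t_i,\{b_i(t_i)\})\ge1-\eps$;
\item $\sigma_i(t_i,\{s\})\ge\eps\,\nu_i(s)\,e^{-\kappa\ell_i(s,t_i)}$ for all $s\in S_i$;
\item $\sigma_i(t_i,\{a:\ell_i(a,t_i)\ge r\})\le3\eps\,e^{-\kappa r}$ for all $r>0$.
\end{enumerate}
\end{prop}

With finite actions and uniform $\nu_i$, a mistake that costs $\ell>0$ thus has probability between $\eps e^{-\kappa\ell}/|A_i|$ and $3\eps e^{-\kappa\ell}$. These bounds also compare the mistakes of different types and different players.

To construct the trembles, we draw a target action $s$. The player then optimizes subject to a floor at $s$, a ceiling at $s$, both, or neither. The floor is imposed more often on high types and the ceiling more often on low types, which keeps each realized strategy monotone.

\subsection{Ordinal conditions and scalar actions}

On a chain, single crossing implies that the ranking of any two actions moves in one direction as the type rises. No tolerance is then needed.

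\begin{thm}\label{thm-proper}
Suppose Assumption~\ref{as-mix} holds.
\begin{enumerate}
\item There exists a perfect monotone equilibrium.
\item If all action sets are scalar, there exists a proper monotone equilibrium.
\end{enumerate}
\end{thm}

Part~1 uses the perturbation of HSX together with our fixed point lemma. Part~2 needs trembles that depend on the type's ranking of actions.

If single crossing is assumed only against pure monotone strategies, even perfection can fail with scalar actions (HSX, Example~2). Admissibility nevertheless survives.

\begin{thm}\label{thm-adm}
Suppose Assumption~\ref{as-ord} holds and all action sets are scalar. Then there exists a limit admissible monotone equilibrium. If the action sets are finite, it is admissible.
\end{thm}

The proof uses no trembles. It breaks ties lexicographically, which preserves single crossing even when taking weighted sums does not.

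\subsection{The necessity of total order}

\begin{thm}\label{thm-iff}
Let $A_1,\dots,A_n$ be finite lattices, each with at least two elements. For games with these action sets, the following are equivalent.
\begin{enumerate}
\item[(a)] Every $A_i$ is a chain.
\item[(b)] Every game satisfying Assumption~\ref{as-card} has a proper monotone equilibrium.
\item[(c)] Every game satisfying Assumption~\ref{as-mix} has a weakly proper monotone equilibrium.
\item[(d)] Every game satisfying Assumption~\ref{as-ord} has an admissible monotone equilibrium.
\end{enumerate}
\end{thm}

\begin{rmk}
The counterexamples have independent types, and all of them can be built with $T_i=[0,1]$. Thus the failures are caused neither by correlation nor by multidimensional information.
\end{rmk}

\section{Applications}\label{sec-app}

\paragraph{Independent private values.}
Suppose that types are independent and that $u_i$ does not depend on $t_{-i}$. With scalar actions, Athey's hypothesis then gives the strongest of our conclusions.

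\begin{coro}\label{cor-ipv}
With independent private values and scalar actions, Assumption~\ref{as-ord} implies that a proper monotone equilibrium exists.
\end{coro}

Examples~1 and~2 of HSX show, respectively, that scalar actions and private values cannot be dropped.

\paragraph{Multi-unit auctions.}
Bids for several units are not totally ordered. Properness can still be attained if the order conditions hold however the opponents behave.

\begin{prop}\label{prop-robust}
Suppose that action sets are finite, that each $T_i$ is a Borel subset of a Euclidean space with the completed Borel $\sigma$-algebra and any order allowed in Section~\ref{sec-model}, and that $\lambda$ has a density with respect to $\bigotimes_i\lambda_i$. If $V_i(\cdot,\cdot;\sigma_{-i})$ is weakly single crossing and weakly quasi-supermodular for every $i$ and every mixed $\sigma_{-i}$, then a proper monotone equilibrium exists.
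\end{prop}

HSX apply their theorem to two uniform-price auctions with finite bid sets: the risk-neutral model of McAdams (2003), and the risk-averse model of Reny (2011) with Reny's order on types (HSX, Examples~4 and~6). In both, types are independent. McAdams and Reny show that, for fixed bids of the opponents, the ex post payoff is modular in the own bid and has increasing differences in own bid and type. Proposition~\ref{prop-robust} therefore strengthens Corollaries~1 and~2 of HSX.

\begin{coro}
Both uniform-price auctions have proper monotone equilibria.
\end{coro}

\paragraph{Supermodular and log-supermodular games.}
Supermodular games with scalar actions and affiliated real types satisfy Assumption~\ref{as-card} (Athey, 2001; HSX, Proposition~2). By Theorem~\ref{thm-proper} they have proper monotone equilibria. Athey also treats log-supermodular games. Since log-supermodularity is not preserved by sums, they call for a separate argument.

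\begin{prop}\label{prop-log}
Let each $A_i$ be finite and scalar, and let $T_i=[0,1]$. Suppose that the prior has a bounded positive density $f$, that each $u_i$ is positive, and that $\log f$ and each $\log u_i$ are supermodular in all their arguments jointly. Then a proper monotone equilibrium exists.
\end{prop}

\section{Conclusion}\label{sec-concl}

How far a monotone equilibrium can be refined depends on the order of the actions. On general lattices, increasing differences and supermodularity give weak properness but not properness. On chains they give properness, and single crossing alone gives admissibility. We have assumed throughout that payoffs are continuous in actions. The results therefore cover auctions with finite bid grids, but leave open the case of a continuum of bids with discontinuities at ties.

\appendix
\section{Appendix}

We use two published existence theorems in the following forms.

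\medskip\noindent\textbf{Eilenberg and Montgomery (1946).} Let $K$ be a nonempty compact convex metrizable subset of a locally convex space. A correspondence from $K$ to itself with a closed graph and nonempty contractible values has a fixed point.

\medskip\noindent\textbf{Reny (2011, Theorem~4.1).} Consider a game as in Section~\ref{sec-model} with scalar actions. Suppose that, for every $i$ and $g_{-i}\in\cF_{-i}$, the set of monotone strategies that are best responses at almost all types is nonempty and closed under pointwise maxima. Then a monotone equilibrium exists.

\subsection{Preliminaries and proof of Proposition~\ref{prop-basic}}

The first lemma collects facts from Reny (2011). We include a short proof.

\begin{lem}\label{lem-helly}
Let $L$ be a compact lattice.
\begin{enumerate}
\item[(a)] A nonempty closed subset of $L$ that is closed under joins has a greatest element. The lattice $L$ is complete.
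\item[(b)] Increasing maps $T_i\to L$ are measurable. Every sequence of them has a subsequence converging almost everywhere to an increasing map.
\item[(c)] There is an increasing $\Phi_i\colon T_i\to[0,1]$ whose level sets are null.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For such a subset $C$, the closed sets $\{y\in C:y\ge x\}$, $x\in C$, have the finite intersection property. The dual statement, applied to the set of upper bounds of any subset of $L$, gives completeness.

(b) Continuous increasing functions separate the points of $L$ (Nachbin, 1965). Hence countably many such functions $h_r\colon L\to[0,1]$ embed $L$ in the Hilbert cube. Given increasing maps $x^k$, pass to a subsequence along which $x^k(s)$ has a limit $x(s)$ for every $s\in T_i^0$. With $\sup\emptyset=0$ and $\inf\emptyset=1$, define measurable functions
\[
\underline h_r(t)=\sup_{s\in T_i^0,\,s\le t}h_r(x(s)),\qquad
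\overline h_r(t)=\inf_{s\in T_i^0,\,s\ge t}h_r(x(s)).
\]
All limit points of $h_r(x^k(t))$ lie between them. For rational $z$, the set $\{\underline h_r<z<\overline h_r\}$ is null. Otherwise it would contain $t,t'$ with $t\ge s\ge t'$ for some $s\in T_i^0$, giving $z>\underline h_r(t)\ge\overline h_r(t')>z$. So $x^k$ converges to a measurable limit $x$ outside a null set $N$. The map $t\mapsto\bigvee\{x(t'):t'\le t,\ t'\notin N\}$ is an increasing extension. Applying this to a constant sequence proves measurability.

(c) Enumerate $T_i^0$ as $s_1,s_2,\dots$ and put $\Phi_i(t)=\sum_r2^{-r}\one\{t\ge s_r\}$. A level set of positive measure, with the null set $T_i^0$ removed, would contain $t,t'$ with $t>s_r>t'$ for some $r$. But then $\Phi_i(t)>\Phi_i(t')$.
\end{proof}

By (b), the increasing maps $T_i\to L$, identified when equal almost everywhere, form a compact metric space under $D(x,y)=\int d(x(t),y(t))\rmd\lambda_i$. We give $\cF_i$ this metric.

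\begin{lem}\label{lem-cont}
If $\sigma_j^k(t_j)\to\sigma_j(t_j)$ for all $j\ne i$ and almost all $t_j$, then $V_i(\cdot,t_i;\sigma^k_{-i})\to V_i(\cdot,t_i;\sigma_{-i})$ uniformly, for almost all $t_i$. The same holds with ``all'' in place of ``almost all''.
\end{lem}

\begin{proof}
For almost all $t_i$, the exceptional sets are null under $\lambda_{-i}(\cdot|t_i)$. At such a type, weak convergence of product measures and dominated convergence give $V_i(a^k,t_i;\sigma^k_{-i})\to V_i(a,t_i;\sigma_{-i})$ whenever $a^k\to a$. Since $A_i$ is compact, convergence is uniform.
\end{proof}

The next lemma is the usual argument of Topkis (1978) and Milgrom and Shannon (1994).

\begin{lem}\label{lem-topkis}
Let $h(a,t)$ be continuous in $a$, weakly single crossing and weakly quasi-supermodular. Then $h(\cdot,t)$ has a greatest maximizer on each nonempty order interval $[l,r]$, and this maximizer is increasing in $(l,r,t)$.
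\end{lem}

\begin{proof}
Let $a$ be a maximizer at $(l,r,t)$ and $a'$ a maximizer at $(l',r',t')\ge(l,r,t)$. Since $a\wedge a'\in[l,r]$, we have $h(a,t)\ge h(a\wedge a',t)$. Hence $h(a\vee a',t)\ge h(a',t)$, and the same holds at $t'$. So $a\vee a'\in[l',r']$ is a maximizer at $(l',r',t')$. Equal parameters and Lemma~\ref{lem-helly}(a) give existence; the general case gives monotonicity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-basic}]
The first sentence follows from the definitions. Let $\sigma^k\to g$, with $\sigma^k$ being $\eps_k$-perfect and $\eps_k\to0$. For almost all $t_i$, each neighborhood of $g_i(t_i)$ eventually has probability above $\eps_k$, and so meets $\mathrm{BR}_i(t_i,\sigma^k_{-i})$. Thus $d(g_i(t_i),\mathrm{BR}_i(t_i,\sigma^k_{-i}))\to0$, which together with $\sigma^k\to g$ is the definition in HSX. By Lemma~\ref{lem-cont}, $g$ is an equilibrium. With finite actions, $g_i(t_i)$ is a best response to a completely mixed profile, and is therefore undominated (HSX, Lemma~1).
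\end{proof}

\subsection{A fixed point lemma and a limit lemma}

A \emph{scheme} for player $i$ consists of a compact lattice $L_i$ of plans, a continuous map $\pi_i\colon L_i\to\cM(A_i)$, and a correspondence $B_i$ with a closed graph from $\{v\in C(A_i):\|v\|_\infty\le M\}$ to $L_i$. It must satisfy two conditions.
\begin{itemize}
\item[(S1)] If $x\colon T_i\to L_i$ is increasing, then $\pi_i\circ x$ is a monotone mixture.
\item[(S2)] If $\sigma_{-i}$ consists of monotone mixtures, then $B_i(V_i(\cdot,t_i;\sigma_{-i}))$ has a greatest element, which is increasing in $t_i$.
\end{itemize}

\begin{lem}\label{lem-fix}
Given a scheme for each player, there are increasing maps $x_i\colon T_i\to L_i$ such that, with $\sigma_j=\pi_j\circ x_j$,
\begin{equation}\label{eq-fix}
x_i(t_i)\in B_i\bigl(V_i(\cdot,t_i;\sigma_{-i})\bigr)\quad\text{for every $i$ and almost all }t_i.
\end{equation}
\end{lem}

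\begin{proof}
\textbf{Step 1.} Let $X_i$ be the compact metric space of increasing maps $T_i\to L_i$. Embed it isometrically in a Banach space, and let $K_i$ be its closed convex hull, which is compact. Fix an integer $m\ge1$ and a finite $1/m$-net $N_i\subseteq X_i$, with an increasing representative of each element. For $y\in K_i$, let $(\theta_z(y))_{z\in N_i}$ be the probability vector proportional to
\[
\max\{0,\ \mathrm{dist}(y,N_i)+1/m-\|y-z\|\}.
\]
It is continuous in $y$. By (S1), $\sigma_i^m[y]=\sum_z\theta_z(y)\,\pi_i\circ z$ is a monotone mixture.

\textbf{Step 2.} For $y\in\prod_jK_j$, let $\Gamma_i(y)$ be the set of $x\in X_i$ such that
\[
x(t)\in B_i\bigl(V_i(\cdot,t;(\sigma_j^m[y_j])_{j\ne i})\bigr)\quad\text{for almost all }t.
\]
The graph of $\Gamma_i$ is closed: pass to an almost everywhere convergent subsequence, and use Lemma~\ref{lem-cont} and the closed graph of $B_i$. By (S2), $\Gamma_i(y)$ contains the greatest selection $\bar x$. Following Reny, define for $x\in\Gamma_i(y)$ and $r\in[0,1]$
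\[
H(x,r)(t)=\begin{cases}\bar x(t)&\text{if }\Phi_i(t)>r,\\ x(t)\wedge\bar x(t)&\text{otherwise.}\end{cases}
\]
This map is increasing in $t$. It belongs to $\Gamma_i(y)$ because $x\wedge\bar x=x$ almost everywhere. Since the level sets of $\Phi_i$ are null, $H$ is continuous, with $H(x,1)=x$ and $H(x,0)=\bar x$ in $X_i$. So $\Gamma_i(y)$ is contractible. The Eilenberg--Montgomery theorem gives a profile $x^m$ with $x_i^m\in\Gamma_i(x^m)\subseteq X_i$ for all $i$.

\textbf{Step 3.} Along a subsequence, $x_i^m\to x_i\in X_i$ almost everywhere for all $i$. If $\theta_z(x_i^m)>0$, then $D(z,x_i^m)\le2/m$. Let $\rho$ be the Kantorovich metric on $\cM(A_i)$, which is convex in each argument. The function $z\mapsto\int\rho(\pi_i\circ z,\pi_i\circ x_i)\rmd\lambda_i$ is continuous on $X_i$ and vanishes at $x_i$. Hence
\[
\int\rho\bigl(\sigma_i^m[x_i^m],\pi_i\circ x_i\bigr)\rmd\lambda_i\to0 .
\]
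Along a further subsequence the integrand tends to zero almost everywhere. Lemma~\ref{lem-cont} and the closed graph of $B_i$ now give \eqref{eq-fix}.
\end{proof}

Let $\eta(\eps)$ be one of the three functions $2M$, $\eps$ and $0$. For the first, \eqref{eq-worse} never holds, so only $\eps$-perfection is required. Let $E(\eps,\cP)$ be the set of $b\in\cF$ for which some profile $\sigma$ is $(\eps,\eta(\eps))$-proper relative to $\cP$ and satisfies $\sigma_i(t_i,\{b_i(t_i)\})\ge1-\eps$ for every $i$ and almost all $t_i$.

\begin{lem}\label{lem-limit}
If all the sets $E(\eps,\cP)$ are nonempty, there is a monotone equilibrium that is, respectively, perfect, weakly proper or proper.
\end{lem}

\begin{proof}
Suppose $\cP'$ refines $\cP$ and has at most $N$ cells per player. Summing over subcells shows that $E(\eps',\cP')\subseteq E(\eps,\cP)$ whenever $\eps'\le\eps/N$. So these sets have the finite intersection property. Since $\cF$ is compact, their closures have a common point $g$.

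Given $\cP$, choose $b^k\in E(1/k,\cP)$, $k\ge2$, with $D(b_i^k,g_i)\le2^{-k}$ for all $i$. Then $b^k\to g$ almost everywhere, so the associated profiles satisfy $\sigma^k\to g$. By Proposition~\ref{prop-basic}, $g$ is an equilibrium.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop-exp} and Theorem~\ref{thm-weak}}

Step~1 defines a scheme, Steps~2 and~3 verify (S1) and (S2), and Step~4 derives the bounds. We omit the player index.

\medskip\noindent\textbf{Step 1.} A plan is a list $\xi=(b,(b_s^-,b_s^+,p_s,q_s)_{s\in S})$ of actions and numbers with
\begin{equation}\label{eq-plan}
b_s^-\le b\le b_s^+,\qquad b_s^-\le s\le b_s^+,\qquad p_s,q_s\in[e^{-2\kappa M},1].
\end{equation}
Order plans coordinatewise, with the order of each $q_s$ reversed. In the product topology they form a compact lattice $L$. Define the continuous map
\[
\pi(\xi)=(1-\eps)\delta_b+\eps\sum_{s\in S}\nu(s)Q_s,
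\]
where
\begin{equation}\label{eq-Q}
Q_s=p_sq_s\,\delta_s+p_s(1-q_s)\,\delta_{b_s^+}+(1-p_s)q_s\,\delta_{b_s^-}+(1-p_s)(1-q_s)\,\delta_b .
\end{equation}
Every $\pi(\xi)$ has full support. For continuous $v$ with $\|v\|_\infty\le M$, put
\[
\alpha_s(v)=\max_{a\in A}v(a)-\max_{a\ge s}v(a),\qquad\beta_s(v)=\max_{a\ge s}v(a)-v(s).
\]
Let $B(v)$ be the set of plans in which $b$, $b_s^-$ and $b_s^+$ maximize $v$ on $A$, on $\{a\le s\}$ and on $\{a\ge s\}$, respectively, and
\[
p_s=e^{-\kappa\alpha_s(v)},\qquad q_s=e^{-\kappa\beta_s(v)}.
\]
The maximum of $v$ on a fixed compact set is continuous in $v$, so $B$ has a closed graph.

\medskip\noindent\textbf{Step 2.} Let the plan be an increasing function of $t$. With probability $1-\eps$, play the monotone strategy $b(\cdot)$. Otherwise draw $s$ from $\nu$ and draw $U,U'$ uniformly from $[0,1]$, all independently. The pair
\[
J(t)=\bigl(\one\{U\le p_s(t)\},\ \one\{U'>q_s(t)\}\bigr)
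\]
is increasing in $t$. Play $b_s^-(t)$, $b(t)$, $s$ or $b_s^+(t)$ according as $J(t)$ equals $(0,0)$, $(0,1)$, $(1,0)$ or $(1,1)$. By \eqref{eq-plan}, this action is increasing in $J$ for fixed $t$. It is also increasing in $t$ for fixed $J$. Thus every realized strategy is monotone. Given $s$, the action has distribution $Q_s$. This proves (S1).

\medskip\noindent\textbf{Step 3.} Let the opponents use monotone mixtures, and let $v$ and $v'$ be the interim payoffs of types $t\le t'$. Both are supermodular, and $v'-v$ is increasing. By Lemma~\ref{lem-topkis}, the greatest maximizers satisfy \eqref{eq-plan} and increase with the type. It remains to show that $\beta_s(v')\ge\beta_s(v)$ and $\alpha_s(v')\le\alpha_s(v)$.

The first inequality holds because $v'(a)-v'(s)\ge v(a)-v(s)$ for all $a\ge s$. For the second, let $x$ maximize $v$ on $\{a\ge s\}$ and let $y$ maximize $v'$ on $A$. Since $x\vee y\ge s$,
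\[
\alpha_s(v')\le v'(y)-v'(x\vee y)\le v(y)-v(x\vee y)\le v(x\wedge y)-v(x)\le\alpha_s(v).
\]
This proves (S2).

\medskip\noindent\textbf{Step 4.} Apply Lemma~\ref{lem-fix}. Consider a type at which \eqref{eq-fix} holds, with interim payoff $v$ and loss $\ell$. Part~1 of the proposition is immediate. By definition, $\ell(b)=0$, $\ell(b_s^+)=\alpha_s(v)$ and $\ell(s)=\alpha_s(v)+\beta_s(v)$. The opponents use monotone mixtures, so $v$ is supermodular, and
\[
\ell(b_s^-)\le v(b)-v(b\wedge s)\le v(b\vee s)-v(s)\le\beta_s(v).
\]
The first weight in \eqref{eq-Q} equals $e^{-\kappa\ell(s)}$, which gives part~2. Each of the first three terms in \eqref{eq-Q} puts weight at most $e^{-\kappa\ell(a)}$ on its action $a$, and the fourth action has zero loss. This gives part~3 and proves Proposition~\ref{prop-exp}.

\medskip\noindent\textbf{Step 5.} To prove the theorem, fix $\eps$ and $\cP$. Choose each $S_i$ to contain a point $s_R$ of each cell $R$. Choose $\kappa$ so large that $3e^{-\kappa\eps}\le\eps\,\nu_i(s_R)$ for all players and cells. If \eqref{eq-worse} holds with $\eta=\eps$, every action in $R$ has loss above $\ell_i(s_{R'},t_i)+\eps$. Hence
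\[
\sigma_i(t_i,R)\le3\eps\,e^{-\kappa\eps}e^{-\kappa\ell_i(s_{R'},t_i)}
\le\eps^2\nu_i(s_{R'})\,e^{-\kappa\ell_i(s_{R'},t_i)}\le\eps\,\sigma_i(t_i,R').
\]
Lemma~\ref{lem-limit} completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm-proper}}

Fix $\eps$, and a probability $\nu$ with full support on the player's action set $A$.

For part~1, take $L=A$, $\pi(b)=(1-\eps)\delta_b+\eps\nu$ and $B(v)=\arg\max v$. This is a scheme by Lemma~\ref{lem-topkis}. Apply Lemmas~\ref{lem-fix} and~\ref{lem-limit}. For part~2, fix $\cP$ as well.

\medskip\noindent\textbf{Step 1.} Let $S$ contain exactly one point of each cell, and let $N=|S|$. Let $\omega_1,\dots,\omega_N$ be probabilities with $\omega_{l+1}=\frac\eps2\omega_l$. A \emph{ranking} is a bijection $r\colon S\to\{1,\dots,N\}$. It defines the distribution $\tau_r(s)=\omega_{r(s)}$. It is \emph{consistent} with $v$ if $v(s')>v(s)$ implies $r(s')<r(s)$.

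We claim that $\tau_{r'}$ first-order stochastically dominates $\tau_r$ whenever
\begin{equation}\label{eq-rank}
s<s'\ \text{ and }\ r(s')<r(s)\quad\Longrightarrow\quad r'(s')<r'(s).
\end{equation}
Indeed, if $r\ne r'$, some two actions that are adjacent in $r$ are ranked oppositely by $r'$. By \eqref{eq-rank}, $r$ puts the lower action first. Exchanging the two moves probability to the higher action, preserves \eqref{eq-rank}, and reduces the number of pairs on which the rankings disagree. The claim follows by induction.

\medskip\noindent\textbf{Step 2.} Let $L=A\times\cM(S)$, where $\cM(S)$ is ordered by stochastic dominance. This is a compact lattice. With $\zeta=\frac\eps2\omega_N$, put
\[
\pi(b,\tau)=(1-\eps)\delta_b+\frac{\eps}{1+\zeta}(\tau+\zeta\nu),
\]
\[
B(v)=\arg\max v\times\{\tau_r:r\text{ is consistent with }v\}.
\]
The graph of $B$ is closed because there are finitely many rankings. If $\tau(t)$ is stochastically increasing, each of its quantiles is a monotone strategy. This gives (S1).

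For (S2), let $v$ and $v'$ be the payoffs of types $t\le t'$ against monotone mixtures, allowing $t=t'$. Let $r$ be consistent with $v$. Let $r'$ be the ranking consistent with $v'$ that breaks ties in favor of higher actions. If $s<s'$ and $r(s')<r(s)$, then $v(s')\ge v(s)$. Weak single crossing gives $v'(s')\ge v'(s)$, so $r'(s')<r'(s)$. By Step~1, $\tau_{r'}$ dominates $\tau_r$. Together with Lemma~\ref{lem-topkis}, this proves (S2).

\medskip\noindent\textbf{Step 3.} Lemma~\ref{lem-fix} gives an $\eps$-perfect profile $\sigma$. Consider a type at which \eqref{eq-fix} holds, with plan $(b,\tau)$, and suppose that \eqref{eq-worse} holds with $\eta=0$. Then $b\notin R$. If $s\in R$ and $s'\in R'$ are the selected points, both $\tau(s)$ and $\zeta$ are at most $\frac\eps2\tau(s')$. Therefore
\[
\sigma_i(t_i,R)\le\frac{\eps}{1+\zeta}(\tau(s)+\zeta)\le\frac{\eps^2}{1+\zeta}\tau(s')\le\eps\,\sigma_i(t_i,R').
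\]
Lemma~\ref{lem-limit} completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm-adm}}

Steps~1 and~2 construct an undominated monotone best response to any $g_{-i}\in\cF_{-i}$. Step~3 deduces the existence of an equilibrium.

\medskip\noindent\textbf{Step 1.} Choose countable dense sets $S_j\subseteq A_j$. List $\prod_{j\ne i}S_j$ as $s^1,s^2,\dots$, allowing repetitions, and regard each $s^r$ as a profile of constant strategies. Put
\[
v_t^0=V_i(\cdot,t;g_{-i}),\qquad v_t^r=V_i(\cdot,t;s^r)\quad(r\ge1).
\]
Each of these functions is single crossing. Let $C^{-1}(t)=A_i$, and let $C^r(t)$ be the set of maximizers of $v_t^r$ on $C^{r-1}(t)$. The intersection $C(t)$ of these sets is nonempty and compact. It consists of the actions that maximize $(v_t^0,v_t^1,\dots)$ lexicographically. Let $h(t)=\max C(t)$, which is a best response to $g_{-i}$.

Suppose that $t<t'$ and $a'=h(t)>h(t')=a$. The sequence $(v_t^r(a')-v_t^r(a))_{r\ge0}$ either vanishes or has a positive first nonzero term. When $t$ is replaced by $t'$, zero terms become nonnegative and positive terms stay positive. So the sequence at $t'$ has the same property. Then $a'\in C(t')$, contradicting $a=\max C(t')$. Hence $h$ is monotone.

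\medskip\noindent\textbf{Step 2.} Fix $t$, and suppose that $\mu\in\cM(A_i)$ satisfies
\[
\Delta(\sigma_{-i}):=\int V_i(a,t;\sigma_{-i})\,\mu(\mathrm{d}a)-V_i(h(t),t;\sigma_{-i})\ge0
\]
for all $\sigma_{-i}$. We show that $\Delta$ vanishes identically.

If $\mu$ is concentrated on $C^{r-1}(t)$, the inequality $\int v_t^r\rmd\mu\ge v_t^r(h(t))$ must be an equality, and $\mu$ is concentrated on $C^r(t)$. By induction, $\Delta(s^r)=0$ for all $r$.

Next suppose that each $\sigma_j$ uses only actions in a finite set $F_j\subseteq S_j$. Let $\upsilon_j$ play the uniform distribution on $F_j$ at every type. For small $\gamma>0$ we can write $\upsilon_j=\gamma\sigma_j+(1-\gamma)\sigma_j'$, with $\sigma'_j$ a mixed strategy. Since $\Delta$ is nonnegative and affine in each opponent's strategy,
\[
0=\Delta(\upsilon_{-i})\ge\gamma^{n-1}\Delta(\sigma_{-i})\ge0 .
\]
An arbitrary $\sigma_j$ is the limit, at every type, of strategies of this kind: round each action to a nearest point among the first $k$ points of $S_j$. By Lemma~\ref{lem-cont}, $\Delta\equiv0$. Thus $h(t)$ is undominated at every $t$.

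\medskip\noindent\textbf{Step 3.} We now restrict the players' strategies, in the spirit of Reny (2011, Theorem~4.3), by means of a penalty. Let $H_i$ be the set of monotone strategies that are undominated at every type. Choose a sequence $(h_i^r)_r$ in $H_i$ that is dense for $D$, and set
\[
\varphi_i(a_i,t_i)=\inf_r|a_i-h_i^r(t_i)|.
\]
This function is bounded, jointly measurable and continuous in $a_i$. It vanishes only at limits of undominated actions. For $h\in H_i$ we have $\int\varphi_i(h(t),t)\rmd\lambda_i\le\inf_rD(h,h_i^r)=0$.

Consider the game with payoffs $u_i-\varphi_i$. Against $g_{-i}\in\cF_{-i}$, the strategy $h$ of Step~1 both maximizes $V_i$ and makes $\varphi_i$ zero at almost every type. At those types, the best responses in the new game are exactly the original best responses with $\varphi_i=0$. So monotone best responses exist. They are closed under pointwise maxima because actions are scalar. Reny's theorem gives a monotone equilibrium of the new game, and this is a limit admissible equilibrium of the original game. With finite actions, limit admissibility is admissibility.\qed

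\subsection{Proofs of Claim~\ref{cl-ex} and Theorem~\ref{thm-iff}}

Theorems~\ref{thm-proper} and~\ref{thm-adm} show that (a) implies (b), (c) and (d). Conversely, suppose that $A_1$ is not a chain. Let $\bot<\top$ be the least and greatest elements of $A_2$. Types are independent and uniform, with $T_i=[0,1]$ for $i\ge2$. Players other than 1 and 2 have zero payoffs. We use the fact that the indicators of $\{y\le a\}$ and $\{y\ge a\}$ are supermodular in $y$ on any lattice.

\medskip\noindent\textbf{Failure of (b).} Take incomparable $a,b\in A_1$. Take $T_1$, $c_l$, $Z_l$ and $w_l$ as in Example~\ref{ex-main}. Writing $y$ for player~1's action, set
\begin{align*}
W&=w_1\one\{y\ge a\}+w_2\one\{y\ge b\},\\
u_1&=c_2\one\{y\le a\}+c_1\one\{y\le b\},\\
u_2&=\bigl(2+(t_2-\tfrac12)W\bigr)\one\{a_2=\top\}+2\cdot\one\{a_2=\bot\}.
\end{align*}
Up to terms that do not depend on actions, Example~\ref{ex-main} is the case $a=(1,0)$, $b=(0,1)$ and $A_2=\{0,1\}$. So this argument also proves Claim~\ref{cl-ex}.

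Since $|W|\le2$, both payoffs are supermodular in the own action. The costs fall with $t_1$, so $u_1$ has increasing differences. Let $\Lambda(\sigma_1)$ be the expectation of $W$ under $\sigma_1$. Player~2 has increasing differences whenever $\Lambda(\sigma_1)\ge0$.

Let $F$ be a lower set in the coordinates $(c_1,c_2)$. Halving $c_2$ maps $F\cap Z_1$ into $F\cap Z_2$ and halves area. Hence $\int_Fw_1\ge0$, and by symmetry $\int_Fw_2\ge0$. For monotone $g_1$, the sets $\{g_1\ge a\}$ and $\{g_1\ge b\}$ are lower sets in these coordinates. Thus $\Lambda(g_1)\ge0$, and Assumption~\ref{as-card} holds.

Now let $\sigma$ be $(\eps,0)$-proper relative to the partition into singletons, with $2\eps|A_1|<1$. On $Z_1$, every $y\ge b$ pays at most $c_1$, while $a$ pays $c_2>c_1$. The conditional expectation of $W$ at almost every such type is therefore
\[
-\sigma_1(t_1,\{y\ge a\})+2\sigma_1(t_1,\{y\ge b\})\le-(1-2\eps|A_1|)\,\sigma_1(t_1,\{a\})<0 .
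\]
The same holds on $Z_2$ with $a$ and $b$ exchanged, and $W=0$ elsewhere. So $\Lambda(\sigma_1)<0$. Player~2's unique best response is then $\top$ for $t_2<\frac12$ and $\bot$ for $t_2>\frac12$. Every proper profile prescribes these actions almost everywhere, and none is monotone.

\medskip\noindent\textbf{Failure of (c).} In $u_1$ only, replace $(c_1,c_2)$ by $(1,2)$ when $c_1<c_2$ and by $(2,1)$ otherwise. Then $u_1$ is still supermodular. For $y<y'$, the sign of $u_1(y',t_1)-u_1(y,t_1)$ does not depend on $t_1$. Also $\Lambda\ge0$ on monotone mixtures. So Assumption~\ref{as-mix} holds. The payoff gaps used above are now at least $1$. The same argument therefore applies to $(\eps,\eta)$-proper profiles with $\eta<1$.

Both constructions also work with $T_1=[0,1]$. Put $c_1=1-t_1$ and $c_2=c_1-\frac{c_1}{10}\sin(\pi\log_2c_1)$, with $c_2=0$ at $c_1=0$. Then $c_2$ increases with $c_1$. Let $Z_1=\{c_1<c_2\}$ and $Z_2=\{c_2<c_1\}$. Halving $c_1$ maps each of these sets into the other and halves length, which is what the argument needs.

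\medskip\noindent\textbf{Failure of (d).} We adapt the idea of HSX, Example~1, to an arbitrary lattice. Let $a$ be minimal among the elements of $A_1$ that are incomparable with some element. Let $b$ be minimal among those incomparable with $a$. Put $x=a\wedge b$, $z=a\vee b$ and $S=\{x,a,b,z\}$. By minimality, $x$ is comparable with every element, and every element strictly below $a$ or $b$ is at most $x$. Consequently,
\begin{equation}\label{eq-meet}
y\wedge y'=x\quad\text{whenever $y'\in\{a,b\}$ and $y$ is incomparable with }y'.
\end{equation}

Let $T_1=[0,1]$, $P=\one\{t_2<\frac12,\ a_2=\top\}$ and $N=\one\{t_2>\frac12,\ a_2=\bot\}$. Player~1 receives $0$ from $x$ and from $z$, $2P-N$ from $a$, and $2N-P$ from $b$. From $y\notin S$ she receives
\[
|\{y':y'\le y\}|-(|A_1|+2)\bigl(1+\one\{y\not\le z\}\bigr).
\]
Thus the actions fall into three tiers, in strictly decreasing order of payoff: the set $S$, the other actions below $z$, and the remaining actions. Within each of the last two tiers the payoff is strictly increasing. Player~2 receives
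\[
(2+\one\{y=b\})\one\{a_2=\top\}+(2+\one\{y=a\})\one\{a_2=\bot\}.
\]

Neither interim payoff depends on the own type, and player~2's is supermodular. Let $v$ be player~1's payoff against a monotone strategy. For incomparable $y,y'$, we check that $v(y)\ge(>)\,v(y\wedge y')$ implies $v(y\vee y')\ge(>)\,v(y')$.
\begin{itemize}
\item If $y'\not\le z$, the conclusion holds strictly. If $y'\le z$ and $y\not\le z$, the premise fails.
\item Let $y,y'\le z$. If $y'\notin S$, the conclusion holds strictly. If $y'\in S$ and $y\notin S$, then $y'\in\{a,b\}$, and the premise fails by \eqref{eq-meet}.
\item The remaining case is $\{y,y'\}=\{a,b\}$. Under a monotone strategy, $P$ or $N$ is identically zero. So $v(a)$ and $v(b)$ have opposite signs or both vanish, as required.
\end{itemize}
Hence Assumption~\ref{as-ord} holds.

The equal mixture of $a$ and $b$ pays $(P+N)/2$, and weakly dominates every action other than $a$ and $b$. An admissible monotone strategy of player~1 is therefore almost everywhere $a$ or almost everywhere $b$. The unique best response to $a$ is $\bot$, to $\bot$ is $b$, to $b$ is $\top$, and to $\top$ is $a$. So no admissible monotone equilibrium exists.\qed

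\subsection{Proofs for Section~\ref{sec-app}}

\begin{proof}[Proof of Corollary~\ref{cor-ipv}]
The interim payoff depends on $\sigma_j$ only through the distribution of player $j$'s action. The distribution function of $\Phi_j$ is continuous, so composing it with $\Phi_j$ gives an increasing, uniformly distributed function of $t_j$. Composing further with a quantile function produces any distribution on $A_j$ from a monotone strategy. Hence Assumption~\ref{as-mix} holds, and Theorem~\ref{thm-proper} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-robust}]
Let $Y_i\subseteq L^\infty(\lambda_i)^{A_i}$ be the set of mixed strategies with the weak* topology, and let $Y=\prod_iY_i$. Each $Y_i$ is compact, convex and metrizable. The compact space $\cF_i$ embeds in it by a continuous injection. If $\sigma^k\to\sigma$ in $Y$, the products $\prod_{j\ne i}\sigma_j^k(t_j,a_j)$ converge weak*, as one sees by testing against products of integrable functions. Since $\lambda$ has a density, $V_i(\cdot,t_i;\sigma^k_{-i})\to V_i(\cdot,t_i;\sigma_{-i})$ for almost all $t_i$.

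Fix $\eps$. Following Myerson (1978), let $P_i(v)$ be the convex set of $\tau\in\cM(A_i)$ such that $\tau(a)\ge\eps^{|A_i|}/|A_i|$ for all $a$, and $\tau(a)\le\eps\tau(a')$ whenever $v(a)<v(a')$. It contains the distribution proportional to $\eps^{|\{a':v(a')>v(a)\}|}$, which is measurable in $v$.

For $(\mu,\tau)\in Y\times Y$, put $\sigma=(1-\eps)\mu+\eps\tau$. Map $(\mu,\tau)$ to the set of pairs $(b,\tau')\in\cF\times Y$ such that
\[
b_i(t_i)\in\mathrm{BR}_i(t_i,\sigma_{-i})\quad\text{and}\quad\tau_i'(t_i)\in P_i(V_i(\cdot,t_i;\sigma_{-i}))
\]
for every $i$ and almost all $t_i$. The set of such $b$ is nonempty and contractible, by Lemma~\ref{lem-topkis} and the contraction in Lemma~\ref{lem-fix}. The set of such $\tau'$ is nonempty and convex.

The graph is closed. For $b$, this follows by passing to an almost everywhere convergent subsequence. For $\tau'$, consider a convergent sequence in the graph. Let $F_l$ be the set of types at which $a$ is strictly worse than $a'$ at all stages $k\ge l$. The linear inequality between the probabilities of $a$ and $a'$ passes to the weak* limit on $F_l$. The sets $F_l$ cover almost all types at which $a$ is strictly worse in the limit. The lower bounds also pass to the limit.

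The Eilenberg--Montgomery theorem gives a fixed point $(b,\tau)$. The profile $(1-\eps)\delta_b+\eps\tau$ is $(\eps,0)$-proper relative to the partition into singletons. This partition refines every other, and $\eps$ is arbitrary, so Lemma~\ref{lem-limit} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-log}]
We use the conditional probabilities given by $f$.

\textbf{Step 1.} Call $w\colon A_i\times[0,1]\to[-1,1]$ a \emph{score} if it has increasing differences and $w(\min A_i,\cdot)=0$. Each $w(a,\cdot)$ is increasing. By Helly's theorem, the scores form a compact convex subset of $L^1$. We claim that there is $\gamma>0$ such that, for every $i$ and every $v$ with increasing differences, some score satisfies
\begin{equation}\label{eq-score}
v(a,t)<v(a',t)\quad\Longrightarrow\quad w(a,t)+\gamma\le w(a',t).
\end{equation}

The sign of each payoff difference is monotone in $t$. So $[0,1]$ splits into at most $|A_i|^2$ consecutive intervals, possibly degenerate, on each of which $v$ induces a constant weak order on $A_i$. Only finitely many lists of weak orders arise in this way. For each list, fix one function that produces it, and evaluate that function at one type in each of its intervals. Subtract the value at $\min A_i$ from each resulting vector, and scale all the vectors into $[-1,1]$ by a common positive factor. Placed on the intervals of any $v$ with the same list, these vectors form a score that orders actions as $v$ does. Only finitely many vectors have been chosen, so their nonzero gaps have a positive lower bound $\gamma$.

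\textbf{Step 2.} Choose $\theta>0$ with $\theta\,\mathrm{diam}(A_i)\le\gamma/2$ for all $i$. Given $k$ and a profile $w$ of scores, define
\[
\sigma_j(t_j,a_j)\ \propto\ \exp\{k(w_j(a_j,t_j)+\theta a_jt_j)\}.
\]
This function is log-supermodular. Products of log-supermodular functions on a product of chains are log-supermodular, and so are their integrals over some of the variables with respect to a product measure (Karlin and Rinott, 1980). Hence $\log V_i(\cdot,\cdot;\sigma_{-i})$ has increasing differences.

Map $w$ to the set of score profiles that satisfy \eqref{eq-score} almost everywhere, with $v=\log V_i(\cdot,\cdot;\sigma_{-i})$ for player $i$. The values are nonempty and convex, and the graph is closed by Lemma~\ref{lem-cont}. Let $\sigma^k$ be the strategy profile at a fixed point. Under $\sigma^k$, a worse action has at most $e^{-k\gamma/2}$ times the probability of a better one. So for large $k$, $\sigma^k$ is $(\eps_k,0)$-proper relative to every partition profile, with $\eps_k=\max_i|A_i|\,e^{-k\gamma/2}$.

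\textbf{Step 3.} For $a<a'$ and $t<t'$,
\[
\sigma_i^k(t,a')\,\sigma_i^k(t',a)\le e^{-k\theta(a'-a)(t'-t)}\,\sigma_i^k(t,a)\,\sigma_i^k(t',a').
\]
In particular, $\sigma_i^k$ is stochastically increasing. By Helly's theorem, a subsequence converges at every type, for all players, to a profile $\sigma$. The inequality gives $\sigma_i(t,a')\sigma_i(t',a)=0$. Hence $\max\operatorname{supp}\sigma_i(t)\le\min\operatorname{supp}\sigma_i(t')$ whenever $t<t'$. So $g_i(t)=\max\operatorname{supp}\sigma_i(t)$ is monotone, and $\sigma_i(t)=\delta_{g_i(t)}$ at all but finitely many types. Thus $g$ is a proper monotone equilibrium.
\end{proof}

\end{document}
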